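\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Fq}{{\mathbb F}_q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ok}{\overline{k}}
\newcommand{\Ci}{C_\infty}
\newcommand{\tpi}{\widetilde{\pi}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\brk}[1]{\langle#1\rangle}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Gamma values and the product formula]{Linear independence of
gamma values via~the~product~formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Brownawell and Papanikolas
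  that the bracket relations account for all linear relations among
  $1$, the Carlitz period, and the values of Thakur's Gamma function
  at fractions.  The proof works directly with the partial products
  and uses no $t$-modules, $t$-motives, or earlier transcendence
  results.  It applies equally to monomials in these values.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Statement of Results} \label{S:int}

\subsection{Gamma Values and Their Transcendence}

Write $A := \Fq[\theta]$ and $k := \Fq(\theta)$, and let $A_+$ be the
set of monic polynomials in $A$.  We work in the completion $\Ci$ of
an algebraic closure of $\Fq(\!(1/\theta)\!)$, with $\abs{\theta} =
q$, and we denote by $\ok$ the algebraic closure of $k$ in $\Ci$.  Fix
$\eta \in \ok$ with $\eta^{q-1} = -\theta$.  Thakur's Gamma function
and the Carlitz period are
\[
\Gamma(z) := \frac{1}{z} \prod_{n \in A_+} \Bigl(1 +
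\frac{z}{n}\Bigr)^{-1}, \qquad
\tpi := \theta\eta \prod_{i=1}^{\infty} \bigl(1 -
\theta^{1-q^i}\bigr)^{-1}.
\]

L.~Wade \cite{Wade} proved that $\tpi$ is transcendental over $k$.
The transcendence of $\Gamma(r)$ for $r \in k \smallsetminus A$ was
shown in special cases by D.~Thakur \cite{Th91}, for a large class of
$r$ by S.~Sinha \cite{Sinha}, and for all such $r$ by W.~D.~Brownawell
and M.~A.~Papanikolas \cite{BP}.  The last paper also determines the
$\ok$-linear relations among these numbers.  Our purpose is to obtain
that result by elementary means.

\subsection{Bracket Relations}

Write $r \in k$ as $b + a/f$ with $a, b \in A$, $f \in A_+$, and $\deg
a < \deg f$.  The \emph{bracket} $\brk{r}$ is $1$ if $a$ is monic and
$0$ otherwise.  It depends only on $r$ modulo $A$, and
\begin{equation} \label{E:refl}
\sum_{c \in \Fq^{\times}} \brk{cr} = 1, \qquad r \in k \smallsetminus A.
\end{equation}
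For $x, y \in \Ci^{\times}$, the notation $x \sim y$ means that $x/y
\in \ok$.  The next theorem explains the exception in the main result,
although our proofs do not depend on it.

\begin{theorem}[Thakur {\cite{Th91}, \S7}] \label{T:brk}
  Let $r_1, \dots, r_n \in k \smallsetminus A$ have common denominator
  $f \in A_+$, and let $m_1, \dots, m_n \in \ZZ$.  If $\sum_j m_j
  \brk{ur_j}$ takes the same value $m$ for all $u \in (A/f)^{\times}$,
  then $\prod_j \Gamma(r_j)^{m_j} \sim \tpi^m$.
\end{theorem}

\begin{definition}
  For $r, r' \in k \smallsetminus A$ with common denominator $f$, we
  write $\Gamma(r) \approx \Gamma(r')$ if $\brk{ur} = \brk{ur'}$ for
  all $u \in (A/f)^{\times}$.
\end{definition}

The choice of $f$ does not matter, since units modulo $f$ lift to
units modulo any multiple of $f$.  In \cite{BP} the symbol $\approx$
means that Theorem~\ref{T:brk} applies to $\Gamma(r)/\Gamma(r')$ and
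shows it to be algebraic.  That is the same condition, because by
\eqref{E:refl} the difference $\brk{ur} - \brk{ur'}$ is constant in
$u$ exactly when it is identically zero.

\subsection{Main Theorem}

We prove the main theorem of \cite{BP} in full.

\begin{theorem}[Brownawell--Papanikolas] \label{T:MT}
  Suppose that $q > 2$, and that $r_1, \dots, r_n \in k \smallsetminus
  A$ satisfy $\Gamma(r_i) \not\approx \Gamma(r_j)$ whenever $i \ne j$.
  Then
\[
1,\ \tpi,\ \Gamma(r_1),\ \dots,\ \Gamma(r_n)
\]
  are linearly independent over $\ok$.
\end{theorem}

Our argument treats products of Gamma values at no extra cost.  Fix a
non-constant $f \in A_+$.  A \emph{monomial of level $f$} is an
expression
\[
\gamma = \tpi^{m_0}\, \Gamma(r_1)^{m_1} \cdots \Gamma(r_l)^{m_l},
\qquad r_j \in f^{-1}A \smallsetminus A, \quad m_j \in \ZZ,
\]
and its \emph{bracket function} is $\beta(u) := m_0 + \sum_{j=1}^l m_j
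\brk{ur_j}$, for $u \in (A/f)^{\times}$.  We deduce Theorem~\ref{T:MT}
from the following statement, which is the independence assertion in
the main theorem of \cite{ABP}.

\begin{theorem}[Anderson--Brownawell--Papanikolas] \label{T:mon}
  For every $q$, monomials of level $f$ with pairwise distinct bracket
  functions are linearly independent over $\ok$.
\end{theorem}

\begin{corollary} \label{C:trans}
  For every $q$ and every $r \in k \smallsetminus A$, the value
  $\Gamma(r)$ is transcendental over $k$.
\end{corollary}

Thus the statements are known, and our contribution is the proof.  In
\cite{BP} the Gamma values are realized as periods of quasi-periodic
extensions of Sinha's $t$-modules.  These $t$-modules are decomposed
up to isogeny, and J.~Yu's Theorem of the Sub-$t$-module \cite{Yu} is
applied.  The more direct proof in \cite{ABP} has three main parts:
\begin{enumerate}
\item[(a)] a criterion for lifting linear relations from values to
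  functions, proved with a Thue--Siegel lemma, the Schwarz--Jensen
  formula, and a Liouville inequality;
\item[(b)] the construction of Coleman functions, of dual $t$-motives
  attached to them, and of their rigid analytic trivializations;
\item[(c)] a structure theory for dual $t$-motives with complex
  multiplication.
\end{enumerate}
The later extensions \cite{CPY}, \cite{Wei} also use $t$-motives and
ultimately rest on~(a).

Here (a) gives way to one system of linear equations, whose solution
need not be bounded, and one use of the product formula.  From (b) we
keep a single formula, which we reprove.  In place of (c) we count how
often a prime divides a partial product.  The results we quote are all
in textbooks: the product formula, Riemann's inequality, Dirichlet's
theorem for $A$, Moore's determinant, and the linearity of a
polynomial whose roots form a vector space.

The argument belongs to the family of K.~Mahler's method
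\cite{Mahler}.  L.~Denis \cite{Denis} saw that this method reaches
$\tpi$ and certain Carlitz logarithms.  G.~Fernandes \cite{Fern}
proved the analogue of Nishioka's theorem in characteristic $p$.
Recently G.~Estienne \cite{Est}, building on work of D.~Adam and
Denis, used Mahler equations with algebraic coefficients to reprove
the algebraic independence of Carlitz logarithms without $t$-motives.
Those works rely on general algebraic independence criteria.  We avoid
such criteria by building Pad\'e approximations from functions with a
single pole.

\subsection{Outline of the Paper}

Section~\ref{S:frob} introduces sequences of the form $\sum_j
\lambda_j \mu_j^{q^N}$, called Frobenius sums, and the infinite
products built from them.  It ends with the construction of
simultaneous approximations to such products.

In Section~\ref{S:gam} we show that $1/\tpi$ and $1/\Gamma(r)$ are
products of this kind, up to algebraic factors.  We then recover the
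brackets as the orders of the partial products at primes of $A$.

In Section~\ref{S:indep} we prove that a linear relation among the
limits forces two sequences of partial products to be proportional
over the ring of Frobenius sums.  Comparing orders at a large prime
then gives the theorems.  Section~\ref{S:exmp} contains two examples.

\section{Frobenius Sums and Frobenius Products} \label{S:frob}

\subsection{General Definitions}

Let $K \subset \ok$ be a finite extension of $k$, not necessarily
separable.  It is a function field in one variable over a finite
field, and $\abs{\,\cdot\,}$ determines a place $v$ of $K$.  Raising
the usual normalized absolute values $\abs{\,\cdot\,}_w$ to a common
power, we arrange that $\abs{\,\cdot\,}_v = \abs{\,\cdot\,}$.  The
product formula (\cite{Rosen}, Ch.~5) says that
\[
\prod_w \abs{y}_w = 1, \qquad y \in K^{\times},
\]
where $w$ runs over all places of $K$.  Sequences are indexed by the
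integers $N \ge 0$, and they are added and multiplied termwise.  A
sequence is \emph{non-zero} if some term is non-zero.  Constants
implied by $O(\cdot)$ may depend on everything except $N$.

\begin{definition}
  A \emph{Frobenius sum} over $K$ is a sequence of the form
\begin{equation} \label{E:sum}
h(N) = \lambda_1 \mu_1^{q^N} + \dots + \lambda_{\ell} \mu_{\ell}^{q^N},
\end{equation}
  with \emph{coefficients} $\lambda_j \in K$ and \emph{bases} $\mu_j
  \in K$.
\end{definition}

The Frobenius sums over $K$ form a $K$-algebra $\cR$, which is stable
under the shift $h(N) \mapsto h(N+1)$.  For an $\Fq$-subspace $V
\subset K$, let $\cR(V)$ be the $K$-space of sums which can be written
with all bases in $V$.  Since $\mu \mapsto \mu^{q^N}$ is $\Fq$-linear,
we have
\begin{equation} \label{E:codim}
\cR(V + V') = \cR(V) + \cR(V'), \qquad
\dim_K \cR/\cR(V) \le \dim_{\Fq} K/V.
\end{equation}

\begin{definition}
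  A \emph{Frobenius product} over $K$ is a sequence
\[
P(N) = g(0)\, g(1) \cdots g(N-1),
\]
  where $g$ has no zero term and $g - 1$ is a Frobenius sum over $K$
  whose bases satisfy $\abs{\mu_j} < 1$.
\end{definition}

The constant sequence $1$ is a Frobenius product, and so is the
product of any two Frobenius products.  If $0 < \rho < 1$ is an upper
bound for the $\abs{\mu_j}$, then $\abs{g(N) - 1} = O(\rho^{q^N})$.
Hence $P(N)$ has a limit $P(\infty) \ne 0$ in $\Ci$, and by the
ultrametric inequality
\begin{equation} \label{E:tail}
\abs{P(\infty) - P(N)} = O(\rho^{q^N}).
\end{equation}
For each fixed $s \ge 0$, the sequence
\begin{equation} \label{E:shift}
P(N+s)/P(N) = g(N) \cdots g(N+s-1)
\end{equation}
belongs to $\cR$.

\subsection{Two Lemmas on Places}

The first lemma says that a Frobenius sum cannot be divisible by a
large prime for long.

\begin{lemma} \label{L:unit}
  Let $h \in \cR$ be non-zero.  There is an $\ell \ge 1$ such that,
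  for all but finitely many places $w$,
\[
\max_{0 \le i < \ell} \abs{h(N+i)}_w = 1 \quad \text{for every $N \ge 0$.}
\]
  In particular, $h$ has infinitely many non-zero terms.
\end{lemma}

\begin{proof}
  Write $h$ as in \eqref{E:sum} with the $\lambda_j$ non-zero and the
  $\mu_j$ linearly independent over $\Fq$.  By this independence, the
  Moore determinant $\Delta := \det(\mu_j^{q^i})_{0 \le i < \ell,\, 1
  \le j \le \ell}$ is non-zero (\cite{Goss}, \S1.3).  Let $w$ be any
  place at which $\Delta$ and all the $\lambda_j$, $\mu_j$ are units.
  The matrix $(\mu_j^{q^{N+i}})$ has determinant $\Delta^{q^N}$.  It
  is therefore invertible over the valuation ring of $w$ and preserves
  the $w$-adic maximum norm.  It carries the vector $(\lambda_j)_j$ to
  $(h(N+i))_i$.
\end{proof}

The second lemma concerns the place $v$.  For $0 < \varepsilon < 1$,
put
\[
\cO := \{ y \in K : \abs{y}_w \le 1 \text{ for all } w \ne v \}, \qquad
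I_{\varepsilon} := \{ y \in K : \abs{y} \le \varepsilon \}.
\]

\begin{lemma} \label{L:RR}
  The ring $\cO$ contains an element $b$ with $\abs{b} > 1$, and the
  $\Fq$-space $K/(\cO + I_{\varepsilon})$ has finite dimension.
\end{lemma}

\begin{proof}
  Let $\delta$ be the degree over $\Fq$ of the residue field of $v$,
  and for $m \in \ZZ$ let $V_m := \{ y \in K : \ord_v y \ge -m \}$.
  Riemann's inequality (\cite{Rosen}, Ch.~5) gives a constant $c$ with
\[
\dim_{\Fq} (\cO \cap V_m) \ge m\delta - c, \qquad m \ge 0.
\]
  So $\cO$ contains a non-constant $b$, which must have a pole at $v$.

  Now $I_{\varepsilon} = V_{-e}$ for some $e \ge 1$, and $\cO \cap
  I_{\varepsilon} = 0$ by the product formula.  Thus $\cO \cap V_m$
  injects into $V_m/I_{\varepsilon}$, which has dimension
  $(m+e)\delta$, and the image has codimension at most $e\delta + c$.
  This bound is independent of $m$, and $K$ is the increasing union of
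  the $V_m$.
\end{proof}

\subsection{Simultaneous Approximation}

We now construct Pad\'e approximations with a common denominator $Q$.
What matters is that the numerators have their bases in $\cO$, so that
they remain bounded at every place other than $v$.

\begin{proposition} \label{P:pade}
  Let $P_1, \dots, P_n$ be Frobenius products over $K$, and let $0 <
  \varepsilon < 1$.  There are $Q \in \cR$ and non-zero $h_1, \dots,
  h_n \in \cR(\cO)$ such that
\begin{equation} \label{E:pade}
\abs{Q(N) P_i(\infty) - h_i(N) P_i(N)} = O(\varepsilon^{q^N}),
\qquad 1 \le i \le n.
\end{equation}
\end{proposition}

\begin{proof}
  Take $b$ from Lemma~\ref{L:RR}, and let $\nu := \dim_{\Fq} K/(\cO +
  I_{\varepsilon})$.  Choose $\rho < 1$ so that \eqref{E:tail} holds
  for every $P_i$, and then choose $s$ so large that
\begin{equation} \label{E:s}
\abs{b}^{n\nu} \rho^{q^s} \le \varepsilon.
\end{equation}
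  By \eqref{E:shift}, the sequences $G_i(N) := P_i(N+s)/P_i(N)$ lie in
  $\cR$.  We look for
\[
Q(N) = \sum_{l=0}^{n\nu} x_l\, b^{\,l q^N}, \qquad x_l \in K,
\]
  such that $QG_i \in \cR(\cO) + \cR(I_{\varepsilon})$ for all $i$.  By
  \eqref{E:codim}, this imposes at most $n\nu$ homogeneous $K$-linear
  conditions on $n\nu + 1$ unknowns.  Fix a solution with the $x_l$
  not all zero, and write $QG_i = h_i + e_i$ with $h_i \in \cR(\cO)$
  and $e_i \in \cR(I_{\varepsilon})$.  Then
\begin{multline*}
Q(N) P_i(\infty) - h_i(N) P_i(N) \\
= Q(N) \bigl( P_i(\infty) - P_i(N+s) \bigr) + e_i(N) P_i(N).
\end{multline*}
  Since $\abs{Q(N)} = O(\abs{b}^{n\nu q^N})$, the first term on the
  right is $O(\varepsilon^{q^N})$ by \eqref{E:tail} and \eqref{E:s}.
  So is the second, because $P_i$ is bounded and $e_i$ has its bases
  in $I_{\varepsilon}$.  This proves \eqref{E:pade}.

  Finally, $Q(N)$ is the value of a fixed non-zero polynomial at
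  $b^{q^N}$, and $\abs{b} > 1$.  Hence $Q(N)P_i(\infty)$ does not tend
  to $0$, and \eqref{E:pade} shows that $h_i \ne 0$.
\end{proof}

\section{Frobenius Products Arising from Gamma Values} \label{S:gam}

Throughout this section $f \in A_+$ has degree $D \ge 1$, and $x =
a/f$ with $a \in A$ non-zero and $\deg a < D$.  We do not assume that
$a$ is monic or prime to $f$.  Put
\[
P_x(N) := \prod_{\substack{n \in A_+ \\ \deg n < N}} \Bigl( 1 +
\frac{x}{n} \Bigr), \qquad
P_{\pi}(N) := \prod_{i=1}^{N} \bigl( 1 - \theta^{1-q^i} \bigr).
\]
Translation by an element of $A$ permutes the monic polynomials of
each large degree, so $\Gamma(r)/\Gamma(x) \in k^{\times}$ for $r \in
x + A$.  Therefore
\begin{equation} \label{E:limits}
P_x(\infty) \sim \Gamma(r)^{-1} \quad (r \in x + A), \qquad
P_{\pi}(\infty) \sim \tpi^{-1}.
\end{equation}

\subsection{The Factors of Given Degree}

The following fact is not new.  It is the interpolation property behind
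G.~Anderson's solitons \cite{And92} (see also \cite{Th99}), and
explicit formulas for it appear in \cite{ABP}, \S5.  We derive it from
the polynomials of L.~Carlitz \cite{Carlitz} by evaluating the
Anderson--Thakur function \cite{AT}, in the form called $\Omega$ in
\cite{ABP}, at a companion matrix.

\begin{proposition} \label{P:prod}
  The sequences $P_{\pi}$ and $P_x$ are Frobenius products over some
  finite extension of $k$.
\end{proposition}

\begin{proof}
  For $P_{\pi}$ take $g(N) = 1 - \theta\, (\theta^{-q})^{q^N}$.

  For $P_x$, let $E_N(z) := \prod (z + c)$, where $c$ runs over the
  $q^N$ elements of $A$ of degree less than $N$, including $0$.  The
  roots of $E_N$ form an $\Fq$-space, so $E_N$ is a linear combination
  of $z, z^q, \dots, z^{q^N}$ (\cite{Goss}, \S1.2).  With $\Psi_N(z)
  := E_N(z)/E_N(\theta^N)$, we get
\[
g(N) := \prod_{\substack{n \in A_+ \\ \deg n = N}} \Bigl( 1 +
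\frac{x}{n} \Bigr) = \frac{E_N(\theta^N + x)}{E_N(\theta^N)}
= 1 + \Psi_N(x).
\]
  No $g(N)$ vanishes, since $x \notin A$.  It remains to write
  $\Psi_N(x)$ as a Frobenius sum with bases of absolute value less
  than $1$.

  On elements of $A$ of degree at most $N$, the map $\Psi_N$ extracts
  the coefficient of $\theta^N$.  It follows that
\begin{equation} \label{E:rec}
\Psi_N(z) = \Psi_{N+1}(\theta z) - \theta^{q^{N+1}} \Psi_{N+1}(z).
\end{equation}
  Indeed, the terms in $z^{q^{N+1}}$ cancel on the right, so both
  sides have degree at most $q^N$ in $z$, and they agree at the
  $q^{N+1}$ elements of $A$ of degree at most $N$.

  Let $\psi_N$ be the column vector with entries $\Psi_N(\theta^i/f)$,
  $0 \le i < D$.  Let $T$ be the $D \times D$ matrix over $\Fq$
  defined by $\theta^{i+1} \equiv \sum_{j=0}^{D-1} T_{ij} \theta^j
  \pmod f$.  Then $\theta^{i+1}/f - \sum_j T_{ij}\theta^j/f$ is $0$ or
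  $1$, and $\Psi_{N+1}(1) = 0$.  So \eqref{E:rec} gives
\begin{equation} \label{E:psi}
\psi_N = \bigl( T - \theta^{q^{N+1}} I \bigr) \psi_{N+1}.
\end{equation}
  The matrices $T - \theta^{q^{N+1}} I$ are invertible, because
  $\theta$ is transcendental over $\Fq$.

  To solve this recursion, set
\[
U := \eta^{-q} \prod_{i=1}^{\infty} \bigl( I - \theta^{-q^i} T \bigr),
\]
  and let $U^{(N)}$ be obtained by raising each entry of $U$ to the
  power $q^N$.  The product converges to a matrix which differs from
  $I$ by entries of absolute value less than $1$.  Hence $U$ is
  invertible, and its entries have absolute value at most
  $\abs{\eta}^{-q} < 1$.  As $\eta^{q^2 - q} = -\theta^q$, we have
\begin{equation} \label{E:U}
U = (T - \theta^q I)\, U^{(1)}.
\end{equation}
  Thus the finite-dimensional $k$-space spanned by the entries of $U$
  is stable under $q$-th powers.  For each entry $\mu$, the powers
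  $\mu, \mu^q, \mu^{q^2}, \dots$ are then linearly dependent over $k$,
  and so $\mu \in \ok$.

  Raising the entries in \eqref{E:U} to the power $q^N$ shows that
  $U^{(N)}$ also satisfies the recursion \eqref{E:psi}.  Consequently
\[
\psi_N = U^{(N)} \cdot U^{-1} \psi_0.
\]
  Each entry of $\psi_N$ is therefore a Frobenius sum whose bases are
  entries of $U$ and whose coefficients are the entries of
  $U^{-1}\psi_0 \in \ok^D$.  Since $\Psi_N(x)$ is a fixed $\Fq$-linear
  combination of the entries of $\psi_N$, we are done.
\end{proof}

\subsection{Brackets as Orders at Primes}

The next count imitates the classical count of primes in a product of
terms of an arithmetic progression.  Brackets occur in the same way in
factorizations of Stickelberger type; compare \cite{And92},
\cite{Chang}.

\begin{proposition} \label{P:ord}
  Let $\wp \in A_+$ be irreducible of degree $d > D$, and let $u \in
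  A$ satisfy $u\wp \equiv 1 \pmod f$.  Then for $d \le N \le 2d - D$,
\[
\ord_{\wp} P_x(N) = \brk{ux}, \qquad \ord_{\wp} P_{\pi}(N) = 1.
\]
\end{proposition}

\begin{proof}
  Since $d > D$, the prime $\wp$ divides none of $\theta$, $f$, $a$.
  The polynomial $\theta^{q^i} - \theta$ is square-free, and $\wp$
  divides it exactly when $d \mid i$.  As $d \le N < 2d$, this gives
  the second formula.

  For the first, write the factors of $P_x(N)$ as $(fn + a)/(fn)$.
  Numerator and denominator have degree less than $D + N \le 2d$, so
  neither is divisible by $\wp^2$.  The monic $n$ of any one degree $j
  \ge d$ are equally distributed modulo $\wp$.  Among them $\wp \mid
  fn + a$ occurs as often as $\wp \mid n$, so their total contribution
  is $0$.

  There remain the monic $n$ of degree less than $d$, none of which is
  divisible by $\wp$.  Among all polynomials of degree less than $d$,
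  monic or not, exactly one $n_0$ has $\wp \mid fn_0 + a$, and $n_0
  \ne 0$.  So $\ord_{\wp} P_x(N)$ is $1$ if $n_0$ is monic and $0$
  otherwise.  Write
\[
fn_0 + a = \wp a'.
\]
  Then $\deg a' < D$ and $a' \equiv ua \pmod f$, and $a'$ has the same
  leading coefficient as $n_0$.  Thus $n_0$ is monic exactly when
  $\brk{ux} = 1$.
\end{proof}

\section{Linear Independence Results} \label{S:indep}

\subsection{A Criterion for Frobenius Products}

We return to the notation of Section~\ref{S:frob}.  Part A of the next
proof is the transcendence argument.  Part B is the familiar argument
with a shortest relation, as used for characters and for
hypergeometric sequences.

\begin{theorem} \label{T:crit}
  Let $P_1, \dots, P_n$ be Frobenius products over $K$ whose limits
  are linearly dependent over $K$.  Then there are indices $i \ne j$
  and non-zero $h, h' \in \cR$ such that
\[
h(N) P_i(N) = h'(N) P_j(N) \quad \text{for all $N \ge 0$.}
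\]
\end{theorem}

\begin{proof}
  Call $(h_1, \dots, h_n) \in \cR^n$ a \emph{relation} if $\sum_i
  h_i(N) P_i(N) = 0$ for all large $N$.  The relations form an
  $\cR$-module.

  A. We show that there is a non-zero relation.  For $y \in K$ let
  $H(y) := \prod_w \max(1, \abs{y}_w)$.  Both $H(y + y')$ and $H(yy')$
  are at most $H(y)H(y')$.  Hence, if $g_i$ is the sequence of factors
  of $P_i$, there is a $B \ge 1$ with $\prod_i H(g_i(N)) \le B^{q^N}$
  for all $N$.  It follows that
\begin{equation} \label{E:height}
\prod_{i=1}^n H(P_i(N)) \le B^{1 + q + \dots + q^{N-1}} \le B^{q^N}.
\end{equation}

  Fix $0 < \varepsilon < 1/B$, and take $Q, h_1, \dots, h_n$ from
  Proposition~\ref{P:pade}.  Let $\sum_i c_i P_i(\infty) = 0$, with
  $c_i \in K$ not all zero, and put
\[
S(N) := \sum_{i=1}^n c_i h_i(N) P_i(N) \in K.
\]
  Subtracting $Q(N) \sum_i c_i P_i(\infty) = 0$ and using
  \eqref{E:pade}, we find that
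\[
\abs{S(N)}_v = O(\varepsilon^{q^N}).
\]

  Write the sums $c_ih_i$ with bases in $\cO$.  For $w \ne v$, let
  $C_w$ be the maximum of $1$ and the $w$-adic absolute values of
  their coefficients.  Then $C_w = 1$ for almost all $w$, and
  $\abs{c_ih_i(N)}_w \le C_w$ for all $N$.  So
\[
\abs{S(N)}_w \le C_w \prod_{i=1}^n \max(1, \abs{P_i(N)}_w),
\qquad w \ne v.
\]
  Multiplying these estimates and using \eqref{E:height}, we obtain
\[
\prod_w \abs{S(N)}_w = O\bigl( (\varepsilon B)^{q^N} \bigr).
\]
  The right side tends to $0$, so the product formula forces $S(N) =
  0$ for all large $N$.  Since no $h_i$ is zero, $(c_1h_1, \dots,
  c_nh_n)$ is a non-zero relation.

  B. Now let $(h_1, \dots, h_n)$ denote a non-zero relation with as
  few non-zero entries as possible.  It has at least two, by the last
  assertion of Lemma~\ref{L:unit} and because no $P_i(N)$ vanishes.
  Say $h_1$ and $h_2$ are non-zero.  Fix $s \ge 0$.  By
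  \eqref{E:shift} the sequences
\[
h_i^*(N) := h_i(N+s)\, P_i(N+s)/P_i(N)
\]
  lie in $\cR$, and they again form a relation.  Hence so do the
  sequences $h_1h_i^* - h_1^*h_i$.  These vanish for $i = 1$ and
  whenever $h_i = 0$, so by minimality they all vanish identically.
  In terms of $y_i := h_iP_i$, the case $i = 2$ says that
\[
y_1(N)\, y_2(N+s) = y_1(N+s)\, y_2(N) \quad \text{for all $N, s \ge 0$.}
\]
  Thus the non-zero sequences $y_1$ and $y_2$ are proportional, that
  is, $h_1P_1 = c\,h_2P_2$ for some $c \in K^{\times}$.
\end{proof}

\begin{remark}
  Over number fields, arguments of this kind typically give linear
  independence only over $\mathbb{Q}$ or an imaginary quadratic field,
  where there is a single infinite place; see \cite{AF}, \S2, for the
  case of Siegel's method.  Two features remove that restriction here.
  Every $K$ has a ring $\cO$ with $v$ as its only infinite place, and
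  the substitution $\mu \mapsto \mu^q$ is an endomorphism of this
  ring.
\end{remark}

\subsection{Proofs of Results}

\begin{proof}[Proof of Theorem~\ref{T:mon}]
  Let $\gamma_1, \dots, \gamma_n$ be monomials of level $f$ which are
  linearly dependent over $\ok$.  We show that two of their bracket
  functions $\beta_1, \dots, \beta_n$ coincide.

  Multiplying all the $\gamma_i$ by one monomial preserves the
  dependence and adds the same function to each $\beta_i$.  We may
  therefore assume that all exponents are at most $0$.  Form $P_i$
  from $\gamma_i$ by replacing $\tpi^{-1}$ with $P_{\pi}$ and each
  $\Gamma(r)^{-1}$ with $P_x$, where $x \in r + A$ and $\abs{x} < 1$.
  By Proposition~\ref{P:prod} and \eqref{E:limits}, $P_i$ is a
  Frobenius product with $P_i(\infty) \sim \gamma_i$.  Choose $K$ so
  large that the $P_i$ are Frobenius products over $K$ and their
  limits are dependent over $K$.  Theorem~\ref{T:crit} gives $i \ne j$
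  and non-zero $h, h' \in \cR$ with $hP_i = h'P_j$.

  Fix $u \in (A/f)^{\times}$.  Dirichlet's theorem for $A$, due to
  Kornblum (\cite{Rosen}, Ch.~4), says that each class in
  $(A/f)^{\times}$ contains infinitely many monic irreducibles.  So
  there are such irreducibles $\wp$, of arbitrarily large degree $d >
  D := \deg f$, with $u\wp \equiv 1 \pmod f$.  Let $w$ be a place of
  $K$ above $\wp$.  By Proposition~\ref{P:ord},
\[
\abs{h(N)}_w\, \abs{\wp}_w^{-\beta_i(u)} =
\abs{h'(N)}_w\, \abs{\wp}_w^{-\beta_j(u)}, \qquad d \le N \le 2d - D.
\]
  When $d$ is large, $w$ is not among the places excluded in
  Lemma~\ref{L:unit} for $h$ or $h'$, and this range of $N$ is longer
  than both of the numbers $\ell$ given there.  Then $\abs{h(N)}_w$
  and $\abs{h'(N)}_w$ each have maximum $1$ on the range.  Taking the
  maximum of each side and using $0 < \abs{\wp}_w < 1$, we conclude
  that $\beta_i(u) = \beta_j(u)$.  As $u$ was arbitrary, $\beta_i =
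  \beta_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:MT}]
  Let $f \in A_+$ be a non-constant common denominator of the $r_i$.
  The bracket functions of $1$, $\tpi$, and $\Gamma(r_i)$ are the
  constant $0$, the constant $1$, and $u \mapsto \brk{ur_i}$.  Because
  $q > 2$, equation \eqref{E:refl} shows that $\brk{ur_i}$ takes both
  values $0$ and $1$ on $\Fq^{\times}$, so it is not constant.  The
  functions $\brk{ur_i}$ differ from one another by hypothesis.  Now
  Theorem~\ref{T:mon} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:trans}]
  The bracket function of $\Gamma(r)^m$ is $m\brk{ur}$.  By
  \eqref{E:refl} these functions are distinct for $m = 0, 1, 2,
  \dots$, so the powers of $\Gamma(r)$ are linearly independent over
  $\ok$.
\end{proof}

\section{Examples} \label{S:exmp}

Both examples are treated by means of $t$-modules in \cite{BP}, \S6.
We describe them here in terms of Frobenius products.

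\subsection{Denominator $\theta$}

For $f = \theta$, the proof of Proposition~\ref{P:prod} has $T = 0$
and $U = \eta^{-q}$.  Thus $\Psi_N(1/\theta) = -\eta^{1-q^{N+1}}$, and
\[
\Gamma\Bigl(\frac{c}{\theta}\Bigr) = \frac{\theta}{c}
\prod_{i=1}^{\infty} \bigl( 1 - c\,\eta^{1-q^i} \bigr)^{-1},
\qquad c \in \Fq^{\times}.
\]
The bracket function of $\Gamma(c/\theta)$ is the characteristic
function of the point $c^{-1} \in \Fq^{\times}$.  Distinct monomials
in these $q-1$ values therefore have distinct bracket functions, and
the values are algebraically independent.

\subsection{A Dependent Pair: $f = \theta(\theta - 1)$ and $q = 3$}

Let $x = 1/\theta$ and $x' = 1/f$.  The units modulo $f$ are $\pm 1$
and $\pm(\theta + 1)$, and both $\brk{ux}$ and $\brk{ux'}$ equal $1$
exactly for $u = 1$ and $u = \theta + 1$.  So $\Gamma(x) \approx
\Gamma(x')$.  We exhibit the proportionality of Theorem~\ref{T:crit}.

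Choose $z, \kappa \in \ok$ with
\[
z^{-1} - z = \eta, \quad \abs{z} < 1, \qquad
\kappa^2 = 1 + z^2, \quad \abs{\kappa - 1} < 1.
\]
Then $(z^{-1} + z)^2 = 1 - \theta$.  Since $x' = 1/(\theta - 1) -
1/\theta$, the formula for $\Psi_N(1/\theta)$ and its image under
$\theta \mapsto \theta - 1$ give the factors $g$ and $g'$ of $P_x$ and
$P_{x'}$.  With $Z := z^{3^{N+1}}$, they are
\[
g(N) = \frac{(Z - z)(Z + z^{-1})}{Z^2 - 1}, \qquad
g'(N) = \frac{(Z^3 - z)(Z + z^{-1})}{Z^4 - 1}.
\]
The product of the quotients $g'/g$ telescopes, and we find
\[
(z^3 - z)\, \kappa^{3^{N+1}} P_{x'}(N) =
\kappa^3 \bigl( z^{3^{N+1}} - z \bigr) P_x(N).
\]
Letting $N \to \infty$ gives the bracket relation in explicit form:
\[
\frac{x\,\Gamma(x)}{x'\,\Gamma(x')} = \frac{\kappa^3}{1 - z^2}.
\]

\end{document}
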